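\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\ensuremath{(\mathrm{i})}}
\newcommand{\two}{\ensuremath{(\mathrm{ii})}}
\newcommand{\three}{\ensuremath{(\mathrm{iii})}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\res}{\operatorname{res}}

\title{Noncommutative crepant resolutions and base change}
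\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smoothing of a Du Val singularity acquires a noncommutative crepant resolution after every sufficiently divisible base change. We determine all smoothings of isolated normal Gorenstein singularities, in every dimension, that behave in this way. Infinitely many base changes of a smoothing of $Z$ have a noncommutative crepant resolution if and only if $Z$ has one and $\dim Z\neq 3$. When $\dim Z\geq 3$, a single nontrivial base change decides the matter. For simple elliptic and cusp singularities, the degree of the base change must divide the period of the monodromy. As a consequence we obtain smoothings of a cusp whose total space has a projective crepant resolution with only rational exceptional divisors, but no description by a quiver.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
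The Jacobian algebra of a consistent dimer model and the skew group algebra of a finite subgroup of $\operatorname{SL}(3,\CC)$ are noncommutative crepant resolutions (NCCRs) in the sense of Van den Bergh~\cite{VdB04}. Each is derived equivalent to a crepant resolution, and the vertex simple modules generate the category of complexes supported on the exceptional fibre. Geometric Reid's recipe describes these generators. Their purity was proved for dimer models by Bocklandt--Craw--Quintero V\'{e}lez~\cite{BCQ}, and for all finite subgroups by Craw--Lin--Yamagishi~\cite{CLY}. To carry this picture to other singularities, one must first know which of them have an NCCR. Many constructions are available (see the account in Hanihara--Nakajima~\cite{HN}), but Dao~\cite{Dao10} showed that a crepant resolution is not sufficient, even for threefolds.

Base change along a function is a basic source of examples. The sum of the boundary cycles in a dimer model defines a function $t$ on the toric threefold. Extracting a $k$th root of $t$ dilates the lattice polygon by $k$, so the result again comes from a dimer model~\cite{IU}. Likewise, a smoothing of a Du Val singularity has a simultaneous resolution after base change by Brieskorn~\cite{Brieskorn}, and hence an NCCR by Van den Bergh~\cite{VdBflops}. Smoothings of simple elliptic and cusp singularities are the next case. Alexeev--Arg\"{u}z--Bousseau~\cite{AAB} relate their total spaces to webs of five-branes with seven-branes, and they raise the problem of finding quivers that play the role of dimer models for these threefolds \cite[\S1.3.3]{AAB}. In this paper we study the effect of base change on NCCRs for an arbitrary smoothing of an isolated normal Gorenstein singularity.

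\subsection{Main results}
Let $Z$ be an isolated normal Gorenstein singularity of dimension $n\geq 2$, and let $t\colon X\to(\CC,0)$ be a smoothing. For $k\geq 1$, the base change
\[
X_k:=\{(x,s)\in X\times\CC \mid t(x)=s^k\}
\]
is the cyclic cover of $X$ of degree $k$ branched along $Z$. By an NCCR of a germ we mean an NCCR of its complete local ring.

\begin{theorem}
\label{thm:main}
The germ $X_k$ has an NCCR for infinitely many $k$ if and only if $Z$ has an NCCR and $n\neq 3$.
\end{theorem}

This follows from two sharper statements. The first settles every nontrivial base change when $n\geq 3$.

\begin{theorem}
\label{thm:higher}
Let $k\geq 2$.
\begin{enumerate}
\item[\one] If $n\geq 4$, then $X_k$ has an NCCR if and only if $Z$ has an NCCR.
\item[\two] If $n=3$, then $X_k$ has no NCCR.
\end{enumerate}
\end{theorem}

When $n=2$, the answer involves the monodromy $h$ of the Milnor fibre $W$ of $t$. We define the \emph{period} $N$ of the smoothing to be the order of $h$ on the subgroup of $H^2(W,\ZZ)$ consisting of classes fixed by some positive power of $h$.

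\begin{theorem}
\label{thm:surfaces}
Let $n=2$.
\begin{enumerate}
\item[\one] If $Z$ is Du Val, then $X_k$ has an NCCR whenever $N$ divides $k$.
\item[\two] If the link of $Z$ has positive first Betti number, then $X_k$ can have an NCCR only if $k$ divides $N$. This applies to all simple elliptic and cusp singularities.
\item[\three] If $Z$ is not Du Val, then $X_k$ has an NCCR for only finitely many $k$.
\end{enumerate}
\end{theorem}

Part \one\ is the result of Brieskorn and Van den Bergh mentioned above, and we include it for comparison with \two. The proof of \two\ excludes more than NCCRs. For a closed subset $F$ of a variety $Y$, write $D^b_F(Y)\subseteq D^b(\coh(Y))$ for the subcategory of complexes supported on $F$. A \emph{length heart} is the heart of a bounded t-structure in which every object has finite length. The nilpotent modules over a dimer algebra provide an example, as do the nilpotent representations of any quiver with potential whose Ginzburg category is $D^b_F(Y)$.

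\begin{corollary}
\label{cor:example}
For $k\geq 2$, the singularity $xyz+x^4+y^4+z^4+s^{4k}=0$ has a projective crepant resolution $\tau\colon Y\to X_k$ in which every exceptional divisor is rational. However, it has no NCCR, and for $F=\tau^{-1}(0)$ the category $D^b_F(Y)$ has no length heart.
\end{corollary}

These threefolds are canonical and they are smoothings of a cusp, so they belong to the class studied in \cite{AAB}. Thus no construction can attach such a quiver to every member of that class.

Each proof uses the vertex simples. For Theorem~\ref{thm:higher}, the point is that the family $X_k$ is trivial to first order. The simples therefore lift to first order, and this forces any NCCR of $X_k$ to restrict to an NCCR of $Z$. When $n=3$, Calabi--Yau duality then makes the simples move in a family of positive dimension, which cannot happen over an isolated singularity. For Theorem~\ref{thm:surfaces}, we use the simples to compute the $K$-theory of the exceptional fibre and deduce that $H^3(F,\ZZ)=0$. We then construct a nonzero class in this group from a loop in the link of $Z$.

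The closest earlier results known to us are the nonexistence theorems of Dao~\cite{Dao10} for hypersurfaces, and the obstruction from the Grothendieck group due to Dao--Iyama--Takahashi--Vial~\cite{DITV}. We place no restriction on the embedding dimension, and we use higher $K$-theory with finite coefficients in order to detect torsion. The splitting argument in Proposition~\ref{prop:restrict} is the weak lifting argument of Auslander--Ding--Solberg~\cite{ADS}, and Proposition~\ref{prop:lift} is a standard application of Grothendieck's Lefschetz theory. The divisibility in Proposition~\ref{prop:residue} is a local counterpart of the index that Friedman--Scattone~\cite{FS} attach to a type III degeneration of K3 surfaces.

\subsection{Future directions}
These results fall short of a general criterion for the existence of an NCCR. They give no obstruction when $k=1$, they do not decide the finitely many values of $k$ left open by Theorem~\ref{thm:surfaces}, and they do not bear on the conjecture that every Gorenstein toric singularity has an NCCR. The following question seems the most accessible.

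\begin{question}
Does Theorem~\ref{thm:surfaces}\two\ hold for every $Z$ that is not Du Val?
\end{question}

When the link of $Z$ is a rational homology sphere, there is no loop from which to build our class, so a different obstruction would be required.

\section{Preliminaries}
In this section we fix notation and recall the results that we use. We work over $\CC$, and singular cohomology has integer coefficients unless others are indicated.

\subsection{Smoothings and monodromy}
Let $Z$ be the germ of a normal Gorenstein complex analytic space of dimension $n\geq 2$ whose singular locus is the point $0$. A \emph{smoothing} of $Z$ is a flat germ $t\colon X\to(\CC,0)$ that has special fibre $Z$ and is a smooth morphism away from $0$. Then $s\colon X_k\to(\CC,0)$ is also a smoothing of $Z$. In particular, $X_k$ is Gorenstein and smooth away from $0$, so it is normal. We write $R_k$ and $\overline{R}$ for the complete local rings of $X_k$ and $Z$. Thus
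\begin{equation}
\label{eqn:rings}
R_k=R_1[s]/(s^k-t),\qquad \overline{R}=R_k/(s).
\end{equation}

The cohomology of a germ such as $X_k\setminus Z$ means the direct limit over neighbourhoods of $0$. By the Milnor--L\^{e} fibration theorem, $X_k\setminus Z$ has the cohomology of the mapping torus of $h^k\colon W\to W$.

\begin{lemma}
\label{lem:wang}
Let $n=2$ and $g=\gcd(k,N)$. The map $\pi\colon X_k\to X_g$ given by $\pi(x,s)=(x,s^{k/g})$ induces an isomorphism $\pi^*\colon H^2(X_g\setminus Z)\to H^2(X_k\setminus Z)$.
\end{lemma}
\begin{proof}
Greuel--Steenbrink~\cite{GS} prove that the Milnor fibre of any smoothing of a normal isolated singularity has first Betti number zero, so $H^1(W)=0$. The Wang sequence then shows that restriction to $W$ identifies $H^2(X_k\setminus Z)$ with the kernel of $h^k-1$ on $H^2(W)$. These identifications are compatible with $\pi^*$. A class fixed by $h^k$ is fixed by $h^N$, and hence by $h^g$, so the kernels for $k$ and $g$ coincide.
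\end{proof}

\subsection{Noncommutative crepant resolutions}
Let $R$ be a normal Gorenstein domain.

\begin{definition}
An \emph{NCCR} of $R$ is an algebra $A=\End_R(M)$, where $M$ is a nonzero finitely generated reflexive module, such that $A$ is a maximal Cohen--Macaulay $R$-module and has finite global dimension.
\end{definition}

Suppose that $R$ is complete local of dimension $d\geq 2$, with residue field $\CC$ and regular punctured spectrum $U$. After removing repeated indecomposable summands of $M$, we may assume that every simple $A$-module has dimension one. These are the \emph{vertex simples} $S_i$. We use the following standard facts.

\begin{lemma}
\label{lem:standard}
Let $R$ be as above.
\begin{enumerate}
\item[\one] If $\End_R(M)$ is an NCCR, then $M$ is locally free on $U$.
\item[\two] For a vector bundle $G$ on $U$, the module $\Gamma(U,G)$ is finitely generated and reflexive. It is maximal Cohen--Macaulay if and only if $H^i(U,G)=0$ for $1\leq i\leq d-2$.
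\item[\three] A module-finite $R$-algebra $A$ has finite global dimension if and only if its simple modules have finite projective dimension. This holds if $A/sA$ has finite global dimension for some nonunit $s\in R$ that is a nonzerodivisor on $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
A reflexive module over a regular local ring is free when its endomorphism module is free \cite[Theorem~4.4]{AG}, giving \one. Part \two\ is the description of depth by local cohomology. The first statement in \three\ follows by taking minimal projective resolutions. For the second, $s$ annihilates every simple module, and $A/sA$ has projective dimension one over $A$.
\end{proof}

If $d=2$, then $R$ has an NCCR if and only if it is regular or Du Val. Indeed, an NCCR exists exactly when there are finitely many indecomposable reflexive modules, and this characterises quotient singularities \cite{Auslander}.

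\subsection{Crepant resolutions of threefolds}
The link with geometry is provided by the following result \cite[Theorem~6.3.1]{VdB04}.

\begin{theorem}[Van den Bergh]
\label{thm:vdb}
Let $A$ be an NCCR of a normal Gorenstein affine threefold $\Spec R$. There is a projective crepant resolution $Y\to\Spec R$ and an $R$-linear equivalence between $D^b(\coh(Y))$ and the bounded derived category of finitely generated $A$-modules.
\end{theorem}

\begin{corollary}
\label{cor:vdb}
Suppose that a normal Gorenstein threefold germ is smooth away from $0$ and has an NCCR. Then it is the germ of an affine variety that has a projective crepant resolution $Y$ for which $D^b_F(Y)$ has a length heart, where $F$ is the fibre over $0$.
\end{corollary}
\begin{proof}
An isolated singularity is algebraic \cite[Theorem~3.8]{Artin}. A module over its complete local ring that is locally free on the punctured spectrum descends to the henselisation \cite[Th\'{e}or\`{e}me~3]{Elkik}. By Lemma~\ref{lem:standard}\one, the module defining the NCCR is therefore the completion of a module $M$ on an affine \'{e}tale neighbourhood $\Spec R$. Shrink this neighbourhood so that $\Spec R$ is smooth and $M$ is locally free away from $0$. Then $A=\End_R(M)$ is an NCCR, because the conditions can be checked after completing at each closed point.

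The equivalence from Theorem~\ref{thm:vdb} is $R$-linear, so it identifies $D^b_F(Y)$ with the category of complexes of $A$-modules whose cohomology is supported at $0$. The standard t-structure on the latter has a length heart.
\end{proof}

\section{Passing between the total space and the special fibre}
In this section we prove Theorem~\ref{thm:higher}. Fix $k$, let $U$ be the punctured spectrum of $R_k$, and let $U_j\subset U$ be the subscheme defined by $s^j$. In particular, $U_1$ is the punctured spectrum of $\overline{R}$.

\subsection{Restriction}
Finite global dimension is usually lost on passing to a hyperplane section. The next result shows that it survives in our situation.

\begin{proposition}
\label{prop:restrict}
Let $n\geq 3$ and $k\geq 2$. If $A$ is an NCCR of $R_k$, then $\overline{A}=A/sA$ is an NCCR of $\overline{R}$.
\end{proposition}
\begin{proof}
Write $A=\End(E)$ for a vector bundle $E$ on $U$, and set $E_j=E\vert_{U_j}$. Since $\dim R_k\geq 4$, Lemma~\ref{lem:standard}\two\ gives $H^1(U,\sEnd\, E)=H^2(U,\sEnd\, E)=0$. The exact sequences
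\[
0\longrightarrow \sEnd\, E\xrightarrow{\;s^j\;}\sEnd\, E\longrightarrow \sEnd\, E_j\longrightarrow 0
\]
then show that
\begin{equation}
\label{eqn:rigid}
A/s^jA=\End(E_j)\qquad\text{and}\qquad H^1(U_1,\sEnd\, E_1)=0.
\end{equation}
Hence $\overline{A}$ is the endomorphism algebra of the reflexive $\overline{R}$-module $\Gamma(U_1,E_1)$. It is maximal Cohen--Macaulay because $A$ is. It remains to show that each simple $\overline{A}$-module $S_i$ has finite projective dimension.

As $k\geq 2$, equation \eqref{eqn:rings} gives $R_k/(s^2)=\overline{R}[s]/(s^2)$. Thus $U_2$ is the trivial first order deformation of $U_1$. The first order deformations of $E_1$ are classified by $H^1(U_1,\sEnd\, E_1)$, so \eqref{eqn:rigid} implies that $E_2$ is the trivial one. Taking endomorphisms gives
\[
A/s^2A\cong \overline{A}[s]/(s^2)
\]
as $\CC[s]$-algebras over $\overline{A}$. We may therefore regard $S_i':=S_i\otimes_\CC\CC[s]/(s^2)$ as an $A$-module. It satisfies $S_i'/sS_i'\cong S_i\cong sS_i'$.

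Choose an exact sequence of finitely generated $A$-modules
\[
0\longrightarrow \Omega\longrightarrow P\longrightarrow S_i\longrightarrow 0
\]
with $P$ projective. The module $\Omega$ has a finite projective resolution over $A$, and $s$ is a nonzerodivisor on $\Omega$. Reducing this resolution modulo $s$ shows that $\Omega/s\Omega$ has finite projective dimension over $\overline{A}$.

Since $sP\subseteq\Omega$, the module $\Omega/s\Omega$ contains the submodule $sP/s\Omega\cong S_i$. Lift the map $P\to S_i$ to $\phi\colon P\to S_i'$. Then $\phi(\Omega)\subseteq sS_i'$ and $\phi(s\Omega)=0$, so $\phi$ induces a map $\Omega/s\Omega\to sS_i'$. This map sends $sp$ to $s\phi(p)$, so it restricts to an isomorphism on $sP/s\Omega$. Thus $S_i$ is a direct summand of $\Omega/s\Omega$, and it has finite projective dimension over $\overline{A}$.
\end{proof}

\subsection{Lifting}
For the converse we use the following case of Grothendieck's local Lefschetz theorem \cite[X, Exemple~2.1]{SGA2}, which applies because $R_k$ is complete and Cohen--Macaulay of dimension at least four. Every compatible system of vector bundles $E_j$ on the schemes $U_j$ is the restriction of a vector bundle $E$ on some open set $U_1\subseteq V\subseteq U$, and $\End(E)=\varprojlim\End(E_j)$.

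\begin{proposition}
\label{prop:lift}
Let $n\geq 4$ and $k\geq 1$. Every NCCR $\overline{A}$ of $\overline{R}$ is of the form $A/sA$ for an NCCR $A$ of $R_k$.
\end{proposition}
\begin{proof}
Write $\overline{A}=\End(E_1)$ for a vector bundle $E_1$ on $U_1$. Lemma~\ref{lem:standard}\two\ gives $H^i(U_1,\sEnd\, E_1)=0$ for $i=1,2$. The obstruction to extending a lift of $E_1$ from $U_j$ to $U_{j+1}$ lies in $H^2(U_1,\sEnd\, E_1)$, so we obtain a compatible system $(E_j)$. Let $E$ and $V$ be as above.

The complement of $V$ in $\Spec R_k$ meets the divisor $s=0$ only in the closed point, so it has dimension at most one. Hence $M=\Gamma(V,E)$ is a finitely generated reflexive $R_k$-module, and
\[
A:=\End_{R_k}(M)=\varprojlim\End(E_j).
\]
The vanishing of $H^1(U_1,\sEnd\, E_1)$ implies that each map $\End(E_{j+1})\to\End(E_j)$ is surjective. The limit of the exact sequences
\[
0\longrightarrow\End(E_j)\xrightarrow{\;s\;}\End(E_{j+1})\longrightarrow\overline{A}\longrightarrow 0
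\]
therefore shows that $s$ is a nonzerodivisor on $A$ with $A/sA=\overline{A}$. It follows that $A$ is maximal Cohen--Macaulay, and it has finite global dimension by Lemma~\ref{lem:standard}\three.
\end{proof}

\subsection{The case of a threefold special fibre}
We now show that an NCCR of a singular threefold never extends over a smoothing.

\begin{proposition}
\label{prop:threefold}
Let $n=3$ and $k\geq 1$. There is no NCCR $A$ of $R_k$ such that $\overline{A}=A/sA$ is an NCCR of $\overline{R}$.
\end{proposition}
\begin{proof}
Suppose that $A=\End(M)$ is such an algebra. The hypothesis is unchanged on removing repeated summands of $M$, so we may choose a vertex simple $S_i$ defined by a homomorphism $\chi\colon A\to\CC$. The abelianisation of $A$ is finite over $R_k$, so it is a product of complete local rings. Let $C$ be the factor through which $\chi$ passes. We compute the dimension of $C$ in two ways.

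The rank of $M$ is at least two, since otherwise $\overline{A}=\overline{R}$ would have infinite global dimension. On $U$, the algebra $A$ is therefore locally a matrix algebra of size at least two, and the abelianisation of such an algebra is zero. Hence $C$ is supported at the closed point of $\Spec R_k$, so $\dim C=0$.

On the other hand, $C$ represents the functor that sends an Artinian local $\CC[[s]]$-algebra $B$ with residue field $\CC$ to the set of $\CC[[s]]$-algebra homomorphisms $A\to B$ lifting $\chi$. Its tangent space is $\Ext^1_{\overline{A}}(S_i,S_i)$. We claim that it has a complete obstruction theory with values in $\Ext^2_{\overline{A}}(S_i,S_i)$. Let $B'\to B$ be a surjection whose kernel $J$ is annihilated by the maximal ideal, and let $\psi\colon A\to B$ lift $\chi$. Choose $l$ with $s^lB'=0$. As $A/s^lA$ is free over $\CC[s]/(s^l)$, there is a $\CC[[s]]$-linear lift $\psi'\colon A\to B'$ with $\psi'(1)=1$. The formula
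\[
(a,b)\longmapsto\psi'(ab)-\psi'(a)\psi'(b)
\]
defines a Hochschild $2$-cocycle on $\overline{A}$ with values in $J$, where $\overline{A}$ acts on both sides through $\chi$. Its class lies in $\Ext^2_{\overline{A}}(S_i,S_i)\otimes J$. This class is natural in the extension, and it vanishes exactly when $\psi'$ can be corrected to a homomorphism. This proves the claim.

Set $e_j=\dim\Ext^j_{\overline{A}}(S_i,S_i)$. The usual presentation of a deformation ring (see \cite[\S1.6]{Mazur}) shows that $C$ is the quotient of $\CC[[s,u_1,\dots,u_{e_1}]]$ by an ideal with at most $e_2$ generators. An NCCR of a complete Gorenstein threefold is $3$-Calabi--Yau on modules of finite length \cite[Section~3]{IR}, so $e_1=e_2$. Therefore $\dim C\geq 1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Part \one\ combines Propositions~\ref{prop:restrict} and \ref{prop:lift}. Part \two\ combines Propositions~\ref{prop:restrict} and \ref{prop:threefold}.
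\end{proof}

\begin{example}
Let $X$ be the cone over the Segre embedding of $\PP^1\times\PP^1\times\PP^1$, and let $t$ be a general linear form. Then $Z$ is the anticanonical cone over the del Pezzo surface of degree six. It is toric, so a dimer model provides an NCCR of $Z$. The total space $X$ also has an NCCR (see \cite{HN}). Nevertheless, Theorem~\ref{thm:higher}\two\ shows that $X_k$ has none for $k\geq 2$. The hypothesis on $k$ in that theorem is therefore necessary.
\end{example}

\section{The main result for surfaces}
When $n=2$, the bundle $E_1$ in the proof of Proposition~\ref{prop:restrict} need not be rigid, and that argument breaks down. In this section we replace it by a topological one.

\subsection{Vertex simples and the cohomology of the fibre}
We use the following comparison theorem of Thomason~\cite[Theorem~4.11]{Thomason}. Let $m=\ell^4$ for a prime $\ell$, and let $\beta$ be the Bott element. For every smooth quasi-projective complex variety $V$, there is a natural equivalence
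\begin{equation}
\label{eqn:thomason}
K(V;\ZZ/m)[\beta^{-1}]\simeq KU(V;\ZZ/m)
\end{equation}
between algebraic $K$-theory with $\beta$ inverted and topological $K$-theory.

\begin{proposition}
\label{prop:H3}
Let $Y$ be a smooth quasi-projective threefold, and let $F\subset Y$ be a projective closed subset of dimension at most two. If $D^b_F(Y)$ has a length heart, then $H^3(F)=0$.
\end{proposition}
\begin{proof}
Morphism spaces in $D^b_F(Y)$ are finite dimensional, so each simple object $S_i$ in the heart has endomorphism ring $\CC$. The theorem of the heart \cite{Barwick} and d\'{e}vissage \cite{Quillen} show that the simple objects induce an equivalence of $K(\CC)$-modules
\[
\bigoplus_i K(\CC)\simeq K\big(D^b_F(Y)\big).
\]
By localisation, the right hand side is the fibre of $K(Y)\to K(Y\setminus F)$. Reduce modulo $m=\ell^4$, invert $\beta$, and apply \eqref{eqn:thomason} to $Y$, to $Y\setminus F$ and to a point. We find that $KU^*(Y,Y\setminus F;\ZZ/m)$ vanishes in odd degrees. Since $Y$ is a complex manifold, Poincar\'{e} duality gives
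\[
KU_3(F;\ZZ/m)=0.
\]

Consider the Atiyah--Hirzebruch spectral sequence for the $K$-homology of $F$. No differential hits $H_3(F;\ZZ/m)$, because $F$ has real dimension at most four. The only differential that can leave it has target $H_0(F;\ZZ/m)$. This one is zero, because each connected component of $F$ has a point as a retract. Thus $H_3(F;\ZZ/m)$ is a subquotient of $KU_3(F;\ZZ/m)$, and so it vanishes.

Its dual $H^3(F;\ZZ/m)$ also vanishes, and this group contains $H^3(F)/mH^3(F)$. The prime $\ell$ was arbitrary and $H^3(F)$ is finitely generated, so $H^3(F)=0$.
\end{proof}

\subsection{Residues along the special fibre}
Let $n=2$ and write $Z^\circ=Z\setminus\{0\}$. This is a smooth divisor in the manifold $X_k\setminus\{0\}$, so there is a Gysin sequence
\begin{equation}
\label{eqn:gysin}
H^2(X_k\setminus Z)\xrightarrow{\;\res_k\;}H^1(Z^\circ)\xrightarrow{\;\iota_*\;}H^3(X_k\setminus\{0\}).
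\end{equation}
The middle term is the first cohomology of the link of $Z$, which is a free abelian group of finite rank.

\begin{proposition}
\label{prop:residue}
Suppose that $H^1(Z^\circ)\neq 0$. Let $\tau\colon Y\to X_k$ be a resolution that is an isomorphism away from $0$, and set $F=\tau^{-1}(0)$. Then $H^3(F)$ contains an element whose order is either infinite or a multiple of $k/\gcd(k,N)$.
\end{proposition}
\begin{proof}
Set $g=\gcd(k,N)$ and $q=k/g$. The map $\pi\colon X_k\to X_g$ is the identity on $Z$, and it has ramification index $q$ along $Z^\circ$. It therefore multiplies the Thom class of $Z^\circ$ by $q$, giving $\res_k\circ\,\pi^*=q\cdot\res_g$. Lemma~\ref{lem:wang} shows that $\pi^*$ is surjective, so \eqref{eqn:gysin} gives
\begin{equation}
\label{eqn:divisible}
\ker(\iota_*)\subseteq q\,H^1(Z^\circ).
\end{equation}

Choose a resolution $\widetilde{Z}\to Z$ that is an isomorphism over $Z^\circ$ and for which the inclusion of $Z^\circ$ extends to a proper map $f\colon\widetilde{Z}\to Y$. The group $H^2(\widetilde{Z},Z^\circ)$ is freely generated by the classes of the exceptional curves. Their intersection matrix is negative definite, so this group injects into $H^2(\widetilde{Z})$. Hence the restriction map $H^1(\widetilde{Z})\to H^1(Z^\circ)$ is surjective.

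Let $\rho\in H^1(Z^\circ)$ be primitive, choose a lift $\widetilde{\rho}\in H^1(\widetilde{Z})$, and define
\[
\alpha:=f_*\widetilde{\rho}\in H^3(Y)=H^3(F).
\]
Gysin maps commute with restriction to open subsets, so $\alpha$ restricts to $\iota_*\rho$ on $Y\setminus F=X_k\setminus\{0\}$. If $j\alpha=0$, then \eqref{eqn:divisible} gives $j\rho\in q\,H^1(Z^\circ)$. Since $\rho$ is primitive, $q$ divides $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
For \one, the monodromy lies in the Weyl group, which acts faithfully on $H^2(W)$. Thus $N$ is the order of the monodromy. If $N$ divides $k$, then $X_k\to(\CC,0)$ has a simultaneous resolution \cite{Brieskorn}. This is a crepant resolution of $X_k$ with fibres of dimension at most one. It is projective over $\Spec R_k$ because an ample line bundle on the special fibre lifts. The tilting bundle constructed in \cite{VdBflops} then provides an NCCR.

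For \two, suppose that $X_k$ has an NCCR. Corollary~\ref{cor:vdb} and Proposition~\ref{prop:H3} give a crepant resolution with $H^3(F)=0$. A crepant resolution is an isomorphism over the smooth locus, so Proposition~\ref{prop:residue} applies and gives $k=\gcd(k,N)$. The exceptional curve of a simple elliptic or cusp singularity has positive first Betti number, and hence so does its link.

For \three, suppose that $X_k$ has an NCCR for infinitely many $k$. For each such $k$, Corollary~\ref{cor:vdb} shows that $X_k$ has canonical singularities. The ramification formula then implies that the pair $(X,(1-\frac{1}{k})Z)$ is Kawamata log terminal \cite[Proposition~5.20]{KM}. Letting $k$ tend to infinity, we see that $(X,Z)$ is log canonical, and so $Z$ is log canonical by adjunction. A normal Gorenstein log canonical surface singularity is Du Val, simple elliptic or a cusp \cite[Section~4.1]{KM}. Part \two\ excludes the last two cases.
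\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\geq 3$, apply Theorem~\ref{thm:higher}. For $n=2$, the singularity $Z$ has an NCCR exactly when it is Du Val, so the result follows from parts \one\ and \three\ of Theorem~\ref{thm:surfaces}.
\end{proof}

\begin{example}
Let $X=\CC^3$ and $t=x^3+y^3+z^3$, so that $Z$ is simple elliptic and $N=3$. The germ $X_1$ is smooth, and $X_3$ is the cone over a cubic surface, which has an NCCR by \cite[Section~7]{VdB04}. Theorem~\ref{thm:surfaces}\two\ is therefore sharp in this case: the singularity $x^3+y^3+z^3=s^k$ has an NCCR if and only if $k\in\{1,3\}$. The case $k=4$ is the example of Dao~\cite{Dao10}.
\end{example}

\section{A crepant resolution with no quiver}
In this section we prove Corollary~\ref{cor:example}. Let $X\subset\CC^4$ be the hypersurface
\[
xyz+x^4+y^4+z^4+t^4=0,
\]
considered near the origin. The function $t$ is a smoothing of the cusp $Z$ of type $T_{4,4,4}$, and $X_k$ is the singularity in the statement of the corollary.

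\begin{lemma}
\label{lem:semistable}
There is a projective crepant resolution $Y_1\to X$ on which the divisor of $t$ is reduced with simple normal crossings. Its compact components are rational surfaces, and its double curves are rational. The period of the smoothing is $N=1$.
\end{lemma}
\begin{proof}
The origin has multiplicity three, so its blow-up $X'\to X$ is crepant. The exceptional divisor is the union of three planes $\{xyz=0\}\subset\PP^3$. Near their common point, use the chart $(x,y,z)=t\cdot(a,b,c)$. There $X'$ has equation $abc+t(1+a^4+b^4+c^4)=0$, so it is smooth and $t$ is a unit multiple of $abc$.

By symmetry, it remains to consider the chart $(x,y,t)=z\cdot(a,b,c)$. Here $t=zc$, and $X'$ has equation
\[
ab+zu=0,\qquad\text{where } u=1+a^4+b^4+c^4.
\]
There are three cases at a point of the exceptional divisor $z=ab=0$.
\begin{enumerate}
\item[\one] If $(a,b)\neq(0,0)$, say $b\neq 0$, then $b,c,z$ give local coordinates on $X'$, and $t=zc$.
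\item[\two] If $a=b=0$ and $u\neq 0$, then $a,b,c$ give local coordinates, and $t=-abc/u$.
\item[\three] If $a=b=u=0$, then $c^4=-1$ and $a,b,z,u$ are local coordinates on the ambient space. The point is a node, at which $t$ is a unit multiple of $z$.
\end{enumerate}
Blow up the three planes in turn to obtain $Y_1$. This changes nothing at the smooth points, and it gives a small resolution of each node. In the two charts of such a resolution, $z$ is either a coordinate or the product of two coordinates. Hence $Y_1\to X$ is a projective crepant resolution, and the divisor of $t$ is reduced with normal crossings. Its components are the strict transforms of $Z$ and of the three planes, all of which are smooth. Its double curves are the strict transforms of the six coordinate lines in $\PP^3$.

The monodromy of a reduced normal crossing degeneration is unipotent. Moreover, $W$ is the Milnor fibre of the hypersurface singularity $Z$, so $H^2(W)$ is free. A class fixed by a power of $h$ is therefore fixed by $h$, giving $N=1$.
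\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:example}]
The base change of $Y_1$ along $t=s^k$ is projective and crepant over $X_k$, and it has local equations $s^k=x_1\cdots x_j$ with $j\leq 3$. Subdivide each edge of the dual complex into $k$ equal segments, and each triangle into $k^2$ triangles by lines parallel to its sides. This subdivision is unimodular, so it defines a crepant toroidal resolution $Y$ (see \cite{Friedman}). The resolution is projective: interpolating the sum of the squares of the barycentric coordinates gives a strictly convex piecewise linear function on each simplex, and these functions agree on common faces.

Each new divisor is either a toric surface over a triple point or a ruled surface over a double curve. Lemma~\ref{lem:semistable} therefore shows that every exceptional divisor of $\tau\colon Y\to X_k$ is rational.

Since $N=1$ and $k\geq 2$, Theorem~\ref{thm:surfaces}\two\ shows that $X_k$ has no NCCR. Proposition~\ref{prop:residue} gives $H^3(F)\neq 0$, so $D^b_F(Y)$ has no length heart by Proposition~\ref{prop:H3}.
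\end{proof}

\end{document}
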